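\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\age}{\operatorname{age}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Empty simplices of degree three]{The complete classification of empty lattice simplices of degree three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Empty lattice $4$-simplices were classified by Iglesias-Vali\~no and Santos. All of them have degree at most three, that is, an $h^*$-polynomial of the form $1+at^2+bt^3$. We extend their classification to the empty simplices of degree at most three in every dimension. Up to lattice pyramids, those of dimension larger than four are:
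\begin{enumerate}
\item $5$-simplices built from a hollow tetrahedron and a segment.
\item $6$-simplices built from a hollow tetrahedron and the triangle $2\Delta_2$.
\item Fifteen individual simplices, of dimensions between five and nine.
\end{enumerate}
All of them have width one, and those of volume larger than $36$ form six explicit families.

The main step holds in every odd dimension. We classify the $(2k+1)$-simplices with $h^*$-polynomial $1+at^k+bt^{k+1}$ for all $k\ge2$, extending the generalization of White's theorem by Batyrev and Hofscheier.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $P$ be a $d$-simplex with vertices in a lattice $\Lambda\cong\Z^d$. It is \emph{empty} if it contains no other point of $\Lambda$, and \emph{hollow} if its interior contains none. We consider simplices up to affine lattice isomorphism, and $V$ always denotes the normalized volume of $P$.

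Besides the dimension, the usual measure of the complexity of $P$ is its \emph{degree}, the degree of the numerator $h^*(t)$ of its Ehrhart series. For $s<d$, the degree is at most $s$ exactly when $(d-s)P$ is hollow. Passing to a \emph{lattice pyramid} over $P$, by adding a vertex at height one, preserves emptiness and $h^*$. Hence classifications by degree are stated for simplices that are not lattice pyramids.

Empty simplices of dimension at most four have degree at most three, and they are known.

\begin{theorem}[White \cite{White}; Iglesias-Vali\~no and Santos \cite{IS}]\label{thm:known}
Every empty tetrahedron has width one. The empty $4$-simplices form one $3$-parameter family, two $2$-parameter families and $46$ $1$-parameter families, together with $2461$ sporadic simplices.
\end{theorem}

In this paper we remove the bound on the dimension and keep only the bound on the degree. Since $h^*_1=0$ characterizes empty simplices, this classifies all lattice polytopes with $h^*=1+at^2+bt^3$.

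The problem also has a meaning in algebraic geometry. Empty $d$-simplices with a marked vertex correspond to terminal abelian quotient singularities of dimension $d$. For $d=5$, having degree at most three says that the minimal log discrepancy at the torus fixed point is at least two.

We need some notation. Let $\Lambda_P$ be the lattice generated by the vertices of $P$, one of which we place at the origin, and let $G=\Lambda/\Lambda_P$. This group has order $V$. It is cyclic for empty simplices of dimension at most four \cite{BBBK}, but not in general. Let $A=\operatorname{Hom}(G,\R/\Z)$ and $n=d+1$.

\begin{definition}
The \emph{tuple} of $P$ is the list $(b_1,\dots,b_n)\in A^n$ of its barycentric coordinates, taken modulo $\Z$. We call the $b_i$ its \emph{entries}.
\end{definition}

For $A=\Z_V$ this is the tuple used in \cite{IS}. The following facts are standard; see \cite{BH2}. The entries generate $A$ and add up to zero, and every list with these two properties comes from a simplex. Two simplices are isomorphic if and only if their tuples agree up to reordering and an isomorphism of groups. Lattice pyramids are the simplices with a zero entry.

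Segments of lattice length at least two have tuples $(c,-c)$, which we call \emph{opposite pairs}. The twice dilated unimodular triangle $2\Delta_2$ has a tuple $(\eta,\theta,\eta+\theta)$ with three entries of order two, which we call a \emph{Klein triple}. Our main result is the following.

\begin{theorem}[Classification of empty simplices of degree at most three]\label{thm:main}
Let $P$ be a lattice $d$-simplex that is not a lattice pyramid. Then $P$ is empty and of degree at most three if and only if it is one of the fifteen simplices of Table~\ref{table:exceptions}, or one of the following holds.
\begin{itemize}
\item[\framebox{$d\le4$:}] $P$ is any empty simplex; see Theorem~\ref{thm:known}.
\item[\framebox{$d=5$:}] The tuple of $P$ is $(q_1,q_2,q_3,q_4,c,-c)$, where $(q_1,\dots,q_4)$ is the tuple of a hollow tetrahedron, and every three entries generate $A$.
\item[\framebox{$d=6$:}] The tuple of $P$ is $(q_1,q_2,q_3,q_4,\eta,\theta,\eta+\theta)$, where $(q_1,\dots,q_4)$ is the tuple of a hollow tetrahedron, the last three entries form a Klein triple, and every four entries generate $A$.
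\end{itemize}
\end{theorem}

\begin{table}[htb]
\small
\renewcommand{\arraystretch}{1.2}
\[
\begin{array}{c|c|l|c}
d&A&\text{tuple}&(h^*_2,h^*_3)\\ \hline
5&\Z_4^2&10,\ 01,\ 33,\ 12,\ 23,\ 13&(9,6)\\
5&\Z_5^2&10,\ 01,\ 44,\ 12,\ 34,\ 14&(12,12)\\ \hline
6&\Z_4\times\Z_2&10^2,\ 30,\ 11,\ 01^2,\ 21&(3,4)\\
6&\Z_3^2&10^2,\ 01^2,\ 11,\ 12,\ 21&(3,5)\\
6&\Z_3^2&10^2,\ 20,\ 01,\ 22,\ 12,\ 21&(3,5)\\ \hline
7&\Z_2^2&10^4,\ 01^2,\ 11^2&(1,2)\\
7&\Z_2^3&110^2,\ 111^2,\ 100,\ 101,\ 010,\ 011&(5,2)\\
7&\Z_4\times\Z_2&10,\ 30,\ 11,\ 31,\ 01^2,\ 21^2&(1,6)\\
7&\Z_3^2&\text{the eight nonzero elements}&(0,8)\\ \hline
8&\Z_2^2&10^3,\ 01^3,\ 11^3&(0,3)\\
8&\Z_2^3&100^3,\ 010,\ 001,\ 110,\ 101,\ 011,\ 111&(3,4)\\
8&\Z_2^3&100^2,\ 010^2,\ 001^2,\ 110,\ 101,\ 011&(3,4)\\
8&\Z_2^4&\text{the nine strings $uv$ with }u,v\in\{10,01,11\}&(9,6)\\ \hline
9&\Z_2^3&010^2,\ 001^2,\ 011^2,\ 100,\ 110,\ 101,\ 111&(1,6)\\
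9&\Z_2^4&\text{the ten strings with one or two digits }1&(5,10)
\end{array}
\]
\caption{The fifteen exceptional simplices. Elements of $A$ are written as strings of coordinates, and exponents denote repetition.}
\label{table:exceptions}
\end{table}

The case $d\le4$ is quoted, not reproved. Our contribution is the case $d\ge5$, whose proof does not use a computer. Hollow tetrahedra are classified in \cite{AKW}. Inserting that result gives the infinite families explicitly.

\begin{corollary}\label{coro:families}
Let $P$ be an empty simplex of degree at most three, not a lattice pyramid, with $d\ge5$ and $V>36$. Then its tuple consists of one of
\[
(a,-a,b,-b),\qquad(a,a+\eps,-2a,\eps),\qquad(a,\eps-a,\delta,\delta+\eps),
\]
where $2\eps=2\delta=0$, followed by an opposite pair or a Klein triple. Conversely, a tuple in one of these six families gives an empty simplex of degree at most three whenever every $d-2$ of its entries generate $A$.
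\end{corollary}

Empty $4$-simplices can have width up to four. In degree at most three, no other dimension behaves like this.

\begin{corollary}\label{coro:width}
An empty simplex of degree at most three and width larger than one has dimension four.
\end{corollary}

The hardest case of Theorem~\ref{thm:main} is $d=5$, and we prove it in all odd dimensions.

\begin{theorem}\label{thm:odd}
Let $k\ge2$ and let $P$ be a lattice $(2k+1)$-simplex that is not a lattice pyramid. Then $h^*=1+at^k+bt^{k+1}$ for some $a,b\ge0$ if and only if either $P$ is one of the two $5$-simplices of Table~\ref{table:exceptions}, or its tuple is
\[
(q_1,q_2,q_3,q_4,\ c_1,-c_1,\ \dots,\ c_{k-1},-c_{k-1}),
\]
where $(q_1,\dots,q_4)$ is the tuple of a hollow tetrahedron and every three entries generate $A$.
\end{theorem}

Section~\ref{sec:tools} translates the problem into one about sums of Bernoulli functions, and reduces Theorem~\ref{thm:odd} to tuples without opposite pairs. These are treated in Section~\ref{sec:cyclic} for cyclic $G$ and in Section~\ref{sec:noncyclic} otherwise. Section~\ref{sec:large} deals with the case $d\ge6$ of Theorem~\ref{thm:main}.

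\medskip
We now compare with earlier work. Batyrev and Nill \cite{BN} classified lattice polytopes of degree one. Batyrev and Hofscheier \cite{BH1,BH2} classified those whose $h^*$-polynomial is a binomial, which covers the case $ab=0$ of our theorems. In particular, the case $a=0$ of Theorem~\ref{thm:odd}, where all facets are unimodular, is their generalization of White's theorem. For trinomials, the palindromic case is classified in \cite{HNT} and volume bounds are proved in \cite{Tsuchiya}. Bounds for the dimension in terms of the degree are in \cite{Nill,Higashitani}.

The use of Bernoulli functions goes back to Morrison and Stevens \cite{MS} and Reid \cite{Reid}. Tuples whose Bernoulli sum vanishes at the generators of a cyclic group also index Hodge classes on Fermat varieties, where they have been studied through distribution relations; see \cite{Aoki}. Viewing $G$ as a linear code is an idea from \cite{BH2}, applied to thin simplices in \cite{Kurylenko}.

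We do not treat degree four, which includes all empty $5$-simplices, nor the even-dimensional analogue of Theorem~\ref{thm:odd} beyond dimension four.

\section{How to read the degree from the tuple}\label{sec:tools}

\subsection{Balanced tuples}

The \emph{support} of an element or a subgroup of $G$ is the set of entries that do not vanish on it, where repeated entries count separately. The \emph{weight} $\wt(x)$ is the size of the support of $x$, and $\age(x)=\sum_i\{b_i(x)\}$. We have $h^*(t)=\sum_{x\in G}t^{\age(x)}$ and $\wt(x)=\age(x)+\age(-x)$.

Let $B(t)=\{t\}-\frac12$ for $t\notin\Z$, and $B(t)=0$ for $t\in\Z$. For a list $L$ of elements of $A$ put
\[
F_L(x)=\sum_{b\in L}B(b(x)),\qquad x\in G.
\]
For the whole tuple we just write $F$. Thus
\[
F(x)=\age(x)-\tfrac12\wt(x)=\tfrac12\big(\age(x)-\age(-x)\big).
\]
We call the tuple \emph{balanced} if $|F|\le\frac12$ everywhere. In that case $F$ vanishes at elements of even weight and equals $\pm\frac12$ at elements of odd weight. The formulas above give the following at once.

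\begin{lemma}\label{lemma:balanced}
Let $k\ge1$. We have $h^*=1+at^k+bt^{k+1}$ for some $a,b$ if and only if the tuple is balanced and all nonzero elements of $G$ have weight $2k$, $2k+1$ or $2k+2$. A tetrahedron is hollow if and only if its tuple is balanced.\qed
\end{lemma}

\begin{definition}
A tuple is \emph{admissible} if it is balanced, has even length, has no zero entry, and at most two entries vanish at each nonzero element of $G$. It is \emph{reduced} if no two of its entries add up to zero.
\end{definition}

For an admissible tuple, $F(x)=\pm\frac12$ if exactly one entry vanishes at $x$, and $F(x)=0$ otherwise. We use this constantly. Sections~\ref{sec:cyclic} and~\ref{sec:noncyclic} prove the following.

\begin{theorem}\label{thm:reduced}
The only reduced admissible tuples of length $n\ge6$ are the first two in Table~\ref{table:exceptions}.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:odd}, and of sufficiency in Theorem~\ref{thm:main}]
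An opposite pair or a Klein triple contributes nothing to $F$ and at most two to each weight. Moreover, every $j$ entries generate $A$ if and only if all nonzero weights exceed $n-j$. So sufficiency in both theorems follows from Lemma~\ref{lemma:balanced}. For Table~\ref{table:exceptions} one lists the ages in each group, of order at most $25$.

Conversely, let $P$ be as in Theorem~\ref{thm:odd}, with $h^*=1+at^k+bt^{k+1}$. Its tuple is admissible, and it remains so as we delete opposite pairs. We stop at length four or at a reduced tuple. In the first case we are done by Lemma~\ref{lemma:balanced}. Otherwise Theorem~\ref{thm:reduced} gives $G\cong\Z_m^2$ with $m\in\{4,5\}$, and one of the six remaining entries vanishes at each element of $G$. Every $c\in A$ has a nontrivial kernel, so a deleted pair $(c,-c)$ would give three entries vanishing at a nonzero element. Hence nothing was deleted.
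\end{proof}

\begin{proof}[Proof of Corollaries~\ref{coro:families} and~\ref{coro:width}, from Theorem~\ref{thm:main}]
A simplex has width one if and only if a proper nonempty set of entries adds up to zero. This holds for lattice pyramids and for all the tuples with $d\ge5$ in Theorem~\ref{thm:main}. With White's theorem this proves Corollary~\ref{coro:width}.

By \cite{AKW}, a hollow tetrahedron of volume larger than $36$ has width one or has a lattice projection onto $2\Delta_2$. With no zero entry, width one gives $(a,-a,b,-b)$. In the other case, three vertices go to the vertices of $2\Delta_2$ and the fourth goes to the midpoint of an edge or to a vertex. The barycentric coordinates of $2\Delta_2$ take values in $\frac12\Z$ on the lattice. This gives $2q_1+q_3=2q_4=0$ for a midpoint and $2q_3=2q_4=0$ for a vertex, which are the other two forms. Conversely, these relations define such projections, so all three forms are hollow.
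\end{proof}

\subsection{Two tools}

The first tool is a form of the terminal lemma \cite{MS,Reid}.

\begin{lemma}\label{lemma:terminal}
The function $F_L$ determines, for every $a\in A$, the number of occurrences of $a$ in $L$ minus that of $-a$.
\end{lemma}

\begin{proof}
On the space of odd functions $G\to\mathbb C$ consider the commuting operators $U_jf(x)=f(jx)$. They are multiplicative and periodic in $j$, and $U_{-1}=-1$. Let $S=\sum_{b\in L}\sin(2\pi b)$. The Fourier series of $B$ gives $F_L=-\frac1\pi\sum_{j\ge1}U_jS/j$. In a basis where all $U_j$ are triangular, the diagonal entries of $\sum U_j/j$ are values at $1$ of $L$-functions of odd Dirichlet characters, hence nonzero. So $F_L$ determines $S$, and we conclude by linear independence of characters.
\end{proof}

We call this difference the \emph{signed multiplicity} of $a$.

The second tool is averaging over cosets, by means of the distribution relation
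\begin{equation}\label{eq:distribution}
\sum_{j=0}^{p-1}B(t+j/p)=B(pt).
\end{equation}
For a prime $p$ put $D_p(t)=pB(t)-B(pt)$. Then
\[
D_p(t)=\lfloor p\{t\}\rfloor-\tfrac{p-1}2\quad\text{if }pt\notin\Z,
\]
and for every $t$,
\[
D_2(t)=B(t)-B(t+\tfrac12)=-\tfrac12\operatorname{sign}\sin(2\pi t).
\]
Write $G[m]=\{x\in G:mx=0\}$. Given a subgroup $H\le G[p]$, we put two entries in the same \emph{class} if their restrictions to $H$ have the same kernel. Means $\E$ and variances refer to uniform measures. Two linear forms on $H$ with different kernels are independent random variables, and $B$ is odd. This gives the following.

\begin{lemma}\label{lemma:classes}
On each coset of $H$, the functions $F_L$ of the different classes $L$ are pairwise independent, so $\Var F=\sum_L\Var F_L$. On $H$ itself $\E F^2=\sum_L\E F_L^2$. A class consisting of one entry, nontrivial on $H$, contributes $(p-1)(p-2)/(12p^2)$ to the latter sum.\qed
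\end{lemma}

\section{Proof of Theorem~\ref{thm:reduced}, cyclic case}\label{sec:cyclic}

In this section the tuple is reduced and admissible, and $G$ is cyclic. We show that $n\le4$. Generators of $A$ are called \emph{units}. We write $\eps$ for the element of order two of $A$, and $\omega$ for an element of order three, when they exist.

For a prime $p\mid V$, let $L_p$ be the list of entries lying in $pA$. They vanish on $G[p]$, so $|L_p|\le2$. An entry of prime order $q$ belongs to $L_p$ for all $p\ne q$, and also to $L_q$ if $q^2\mid V$. Since $n$ is even and the entries add up to zero, $|L_2|\in\{0,2\}$. By \eqref{eq:distribution}, all entries outside $L_p$ cancel in the following expression:
\begin{equation}\label{eq:recursion}
\sum_{y\in G[p]}F(x+y)-F(px)=\sum_{b\in L_p}D_p(b(x))\qquad\text{for all }x\in G.
\end{equation}
The left side is small and usually zero, and this restricts the entries that are not units.

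\subsection{One prime at a time}

\begin{lemma}\label{lemma:coprime}
Suppose that the entries of $L_p$ have order prime to $p$, and that the number of entries of order $p$ is not one. Then $L_p\subseteq\{\eps\}$.
\end{lemma}

\begin{proof}
Let $x$ generate $G$. The points on the left of \eqref{eq:recursion} have order $V$ or $V/p$, and the entries vanishing at a point of order $V/p$ are those of order $p$. So the left side is zero, which says that $F_{L_p}(px)=pF_{L_p}(x)$. The entries of $L_p$ take at $px$ the same values as at some generator. Choosing $x$ with $|F_{L_p}(x)|$ largest, we see that $F_{L_p}$ vanishes at all generators. Then a single entry must be $\eps$, and two entries would be opposite.
\end{proof}

\begin{lemma}\label{lemma:oddprime}
For each odd prime $p\mid V$ one of the following holds.
\begin{enumerate}
\item[(a)] $L_p\subseteq\{\eps\}$.
\item[(b)] $p=3$, $9\mid V$, $27\nmid V$, and $L_3$ is $\{\omega\}$ or $\{\omega,\eps\}$. Moreover $F(3x)=-D_3(\omega(x))=\pm\frac12$ for all generators $x$ of $G$.
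\item[(c)] $p^2\nmid V$, $L_p\not\subseteq\{\eps\}$, and exactly one entry has order $p$.
\end{enumerate}
In case {\rm(c)}, if $L_p\setminus\{\eps\}$ is a single entry of order $m$, then either $(p,m)=(5,3)$, or $p=3$ and $m\ne8$.
\end{lemma}

\begin{proof}
If all entries of $L_p$ have order prime to $p$, then Lemma~\ref{lemma:coprime} gives (a) or (c). So let $\beta\in L_p$ have order divisible by $p$, which implies $p^2\mid V$. For $x\notin pG$, entries outside $L_p$ vanish neither on $x+G[p]$ nor at $px$. Hence, if no entry of $L_p$ vanishes at $x$,
\begin{equation}\label{eq:top}
pF_{L_p}(x)-F_{L_p}(px)=\sum_{b\in L_p}D_p(b(x))=-F(px).
\end{equation}

Suppose that $L_p=\{\alpha,\beta\}$ and that $p$ also divides the order of $\alpha$. Then \eqref{eq:top} holds for all $x\notin pG$. Whether none, one or both entries vanish at $px$, we have $|F_{L_p}(px)-F(px)|<1$. Thus $|F_{L_p}(x)|<1/p$, and $F_{L_p}(x)\equiv(\alpha+\beta)(x)\pmod1$. But the nonzero character $\alpha+\beta$ takes, outside $pG$, a value at distance at least $1/3$ from $\Z$. Indeed, if its order is prime to $p$ it takes all its values there. If its order has $p$-part $p^e>1$, it takes the value $(p^e-1)/(2p^e)$. This is a contradiction.

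So the other entry $\alpha$ of $L_p$, if there is one, has order prime to $p$. Let $x$ run over the generators of $G$ with a fixed prime-to-$p$ component. Then $\alpha(x)$ is constant, while $\beta(x)$ takes two values differing by $1/p$. If $\beta$ does not have order $p$, then $F(px)=0$ and $D_p(\beta(x))$ is not constant, against \eqref{eq:top}.

Hence $\beta$ has order $p$, and $D_p(\beta(x))$ takes the values $j-p/2$ for $0<j<p$. Since $|F(px)|\le\frac12$, we get $p=3$ and $D_3(\alpha(x))=0$ at all generators. This forces $\alpha=\eps$, because $D_3(1/m)=-1$ for $m\ge4$. The formula in (b) is now \eqref{eq:top}. If $27\mid V$, that formula shows that $F$ is constant on $3x+G[3]$. Then \eqref{eq:recursion} gives $F(9x)=3F(3x)=\pm\frac32$, which is impossible.

In case (c), equation \eqref{eq:recursion} reads
\begin{equation}\label{eq:c}
F(x)-F(px)=\sum_{b\in L_p}D_p(b(x))\qquad\text{for all generators $x$ of $pG$.}
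\end{equation}
For a single entry of order $m\ge3$ this gives $|D_p(1/m)|\le1$. So either $p=3$, or $(p,m)$ is one of $(5,3)$, $(5,4)$, $(7,3)$. It also shows that the sequence $D_p(p^i/m)$ adds up to zero over a period, which excludes $(5,4)$, $(7,3)$ and $(3,8)$.
\end{proof}

The two lemmas above hold for any length. From now on we assume $n\ge6$ and look for a contradiction. If $V$ is even, $y$ denotes the element of order two of $G$.

\begin{lemma}\label{lemma:two}
Suppose that the $2$-part of $V$ is $2^e\ge4$ and that $L_2\ne\emptyset$. Then either $L_2=\{\omega,\omega+\eps\}$ and $e=2$, or $L_2=\{\alpha,\eps\}$ where $\alpha$ has order $m$ and $(m,e)$ is one of $(3,2)$, $(5,2)$, $(3,3)$.
\end{lemma}

\begin{proof}
Let $L_2=\{\alpha,\beta\}$. If $x\notin2G$ and neither entry vanishes at $x$, then \eqref{eq:recursion} gives
\begin{equation}\label{eq:two}
F(2x)=-D_2(\alpha(x))-D_2(\beta(x)).
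\end{equation}
Hence $\sin(2\pi\alpha)\sin(2\pi\beta)\le0$ on $G\setminus2G$. The mean of this product there is
\[
\tfrac12\big([\alpha=\beta]-[\alpha=\beta+\eps]-[\alpha=-\beta]+[\alpha=\eps-\beta]\big),
\]
where a bracket is $1$ if its condition holds and $0$ otherwise. Since $\alpha\ne-\beta$, either $\beta=\alpha+\eps$ or the product vanishes at the generators. In the latter case we may take $\beta=\eps$. Let $m$ be the order of $\alpha$.

\emph{Case $\beta=\alpha+\eps$.} Here $4\alpha\ne0$, since the tuple is reduced and has no zero entry. By \eqref{eq:two}, $F$ vanishes at the generators of $2G$. If $e\ge3$ and $x$ generates $G$, then \eqref{eq:recursion} at $2x$ gives $F(4x)=-2D_2(2\alpha(x))=\pm1$. So $e=2$, and we may assume that $m$ is odd. For generators $x$ of $4G$ we get $F(x)-F(2x)=2D_2(\alpha(x))=\pm1$. These signs must alternate under doubling, so $D_2(1/m)\ne D_2(2/m)$ and $m=3$.

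\emph{Case $\beta=\eps$ and $\alpha\notin4A$.} Write $\alpha=-2a$ with $a\notin2A$. The function $F_0$ of the list $(a,a+\eps,\alpha,\eps)$ is zero outside $2G$ and equals $D_2(a)$ on $2G$. No entry of our tuple vanishes outside $2G$, so $F$ is zero there too. Both functions satisfy \eqref{eq:recursion} with the same right side, so $F'=F-F_0$ satisfies $F'(2x)=F'(x)+F'(x+y)$. By descending induction on the $2$-part of the order, $F'$ vanishes at all elements of even order. Therefore $F'(2x)=F'(x)$ for $x$ of odd order.

Let $x$ have odd order. If $a(x)=0$, then $\alpha$ and $\eps$ vanish at $x$ and $F(x)=F_0(x)=0$. Otherwise $F_0(2^ix)$ takes both values $\pm\frac12$ as $i$ varies, and $|F|\le\frac12$ forces $F'(x)=0$. So $F=F_0$, and Lemma~\ref{lemma:terminal} gives $n\le4$. This case does not occur.

\emph{Case $\beta=\eps$ and $\alpha\in4A$.} Here $m\ge3$ and $\alpha$ vanishes on $G[4]$. Suppose $e\ge3$ and let $x$ generate $G$. By \eqref{eq:two} we have $F(2x)=F(2x+y)=-D_2(\alpha(x))$, so that
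\[
F(4x)=-2D_2(\alpha(x))-D_2(2\alpha(x)).
\]
Taking $\alpha(x)=1/m$ gives $D_2(2/m)=\frac12$, that is, $m=3$. Then $F(4x)=-D_2(\alpha(x))$ for all generators. If $e\ge4$, one more step gives $F(8x)=-3D_2(\alpha(x))$, which is too large.

Suppose $e=2$, so that $m$ is odd, and let $x$ generate $4G$. Now \eqref{eq:two} gives $F(2x+y)=-D_2(\alpha(x))$, and hence
\[
F(4x)-F(2x)=-D_2(\alpha(x))-D_2(2\alpha(x)).
\]
Start with $\alpha(x)=1/m$ and keep doubling $x$. These increments begin $1,1$ if $m\ge9$, and $1,0,0,1$ if $m=7$. Both contradict $|F|\le\frac12$.
\end{proof}

\subsection{Putting the primes together}

\begin{lemma}\label{lemma:list}
One of the following holds.
\begin{enumerate}
\item $V\equiv2\pmod4$, $\eps$ is an entry, and all other entries have order $V$ or $V/2$.
\item After a suitable identification $A=\Z_V$, the tuple contains the entries in the second column of a row of Table~\ref{table:small}. All its other entries are units, or equal to $\pm3$ if $V=12$.
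\end{enumerate}
\end{lemma}

\begin{table}[htb]
\small
\[
\begin{array}{c|l|l|l}
V&\text{given entries}&\text{one solution}&\rho\\ \hline
9&6&1,4,7&\\
12&4,6&5,9&1,5,9,9\\
12&4,10&1,9&1,5,9,9\\
15&10,12&1,7&\\
18&2,9,12&13&\\
18&2,9,6&11,17&\\
20&4,10&9,17&1,9,13,17\\
24&8,12&11,17&1,11,17,19\\
30&6,10,15&29&7,11,13,29
\end{array}
\]
\caption{The small cyclic cases.}\label{table:small}
\end{table}

\begin{proof}
Suppose first that Lemma~\ref{lemma:two} applies. Entries of odd order lie in $L_2$, so there is exactly one, of order $m\in\{3,5\}$. It lies in $L_p$ for each odd prime $p\mid V$ such that $p\ne m$ or $p^2\mid V$. For such a prime only case (b) of Lemma~\ref{lemma:oddprime} is possible, and then $L_2=L_3=\{\omega,\eps\}$. For a generator $x$ we would have $F(3x)=F(3x+y)=\pm\frac12$, and \eqref{eq:recursion} with $p=2$ would give $F(6x)=\pm1$. So there is no such prime, and $V\in\{12,20,24\}$. The last part of Lemma~\ref{lemma:oddprime} shows that $L_5=\{\eps\}$ if $V=20$, and $L_3=\{\eps\}$ if $V=24$. This gives (2).

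In all remaining cases, Lemma~\ref{lemma:coprime} shows that $L_2$ can be nonempty only if $V\equiv2\pmod4$ and $\eps$ is an entry.

Assume that (a) holds for all odd primes dividing $V$. If $\eps$ is an entry we get (1). If not, all entries are units and $F=0$, against Lemma~\ref{lemma:terminal}.

Otherwise some entry has odd prime order. If $V$ is even this entry lies in $L_2$, so $V\equiv2\pmod 4$ and $\eps$ is an entry. It also lies in $L_p$ for all other odd primes $p\mid V$. So (a) fails for every odd prime dividing $V$, and each of them is the order of an entry.

If there is only one such prime, then (c) is impossible, since $pA$ would have order at most two. So (b) holds and $V\in\{9,18\}$. For $V=18$, the second entry of $L_2$ has order $9$.

If there are several, then (b) is impossible and $V$ is squarefree. Let $p\ge5$ be the largest one. If there were two others, $q$ and $q'$, the right side of \eqref{eq:c} would take the value $D_p(1/q)+D_p(1/q')\le-2$. So there is just one other, and $L_p\setminus\{\eps\}$ is a single entry. By Lemma~\ref{lemma:oddprime}, $V\in\{15,30\}$. The entries that are not units are one of each prime order.
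\end{proof}

\begin{lemma}\label{lemma:small}
Case {\rm(2)} of Lemma~\ref{lemma:list} does not occur.
\end{lemma}

\begin{proof}
Identify also $G=\Z_V$, with $b(x)=bx/V$. The equations $F(x)=0$ at the generators form a linear system for the signed multiplicities of the remaining entries, with at most four unknowns. Table~\ref{table:small} shows one solution. The homogeneous system has no nonzero solution when the last column is blank. Otherwise its integer solutions are the multiples $c\rho$ with $c\in\Z$.

So rows without $\rho$ give $n\le5$. For $V=12,20,24$ and $x=3,5,3$ respectively, we find $F(x)=-\frac12-c$. Hence $c\in\{0,-1\}$, and both values give $n=4$. For $V=30$ we find $F(2)=c+\frac12$ and $F(16)=c-\frac12$, so $c=0$ and again $n=4$.
\end{proof}

The last case needs Gauss sums. The trace estimate in the next proof is of the kind used by Cassels \cite{Cassels}.

\begin{lemma}\label{lemma:gauss}
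Let $p$ be an odd prime. Let $\nu$ be a multiset of odd size in $\Z_p\setminus\{0\}$, invariant under doubling and with $|F_\nu|\le\frac12$. Then $p=7$.
\end{lemma}

\begin{proof}
The order $r$ of $2$ modulo $p$ divides $|\nu|$, so it is odd and at least three. Let $\zeta=e^{2\pi i/p}$ and let $\mathfrak p$ be a prime of $\Z[\zeta]$ over $2$. For $a\not\equiv0\pmod p$, let $g(a)\in\Z[\zeta]$ be the Gauss sum over $\Z[\zeta]/\mathfrak p\cong\mathbb F_{2^r}$ of the $(-a)$-th power of the $p$-th power residue character. Then $|g(a)|^2=2^r$ and $g(2a)=g(a)$, and the automorphism $\zeta\mapsto\zeta^t$ sends $g(a)$ to $g(ta)$. By Stickelberger's theorem, the $\mathfrak p$-adic valuation of $g(a)$ is $\sum_{i=0}^{r-1}\{2^ia/p\}$; see \cite[Chapter 6]{Washington}.

Split $\nu$ into orbits under doubling, take one $a$ from each, and put
\[
\xi=2^{-(|\nu|-1)/2}\prod g(a).
\]
The $t$-th conjugate of $\xi$ has valuation $F_\nu(t)+\frac12\ge0$ at $\mathfrak p$. Hence $\xi\in\Z[\zeta]$, and $\xi\bar\xi=2$. Write $\xi=\sum_{j\in\Z_p}c_j\zeta^j$ with $c_j\in\Z$ and $c_0=0$. Then $c_{2j}=c_j$, and taking the trace of $\xi\bar\xi$ gives
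\[
\sum_{0\le i<j<p}(c_i-c_j)^2=2(p-1).
\]
Since $\xi$ is irrational, $c_1,\dots,c_{p-1}$ are not all equal. So two different values occur at least three times each, and the left side is at least $3(p-3)$. Thus $p\le7$, and $r$ is even for $p=3,5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduced} for cyclic $G$]
It remains to exclude case (1) of Lemma~\ref{lemma:list}. Let $V=2m$. Write the entries of order $V$ as $a+\eps$, and let $\nu$ be the list of these $a$, which are generators of $2A\cong\Z_m$. It has odd length $n-1-|L_2|\ge3$ and contains no opposite pair. For $x\in2G$ we have
\begin{equation}\label{eq:nu}
\begin{aligned}
0=F(x+y)&=F_\nu(2x)-F_\nu(x)+F_{L_2}(x),\\
F(x)&=F_\nu(x)+F_{L_2}(x)=2F_\nu(x)-F_\nu(2x).
\end{aligned}
\end{equation}
Evaluating the second line where $|F_\nu|$ is largest shows that $|F_\nu|\le\frac12$. Let $\psi$ be the sum of $\nu$.

Suppose $\psi\ne0$. Then $(\nu,-\psi)$ is an admissible tuple for the group $2G$, because its function lies in $\frac12\Z$ and has absolute value less than one. If $\psi$ generates $2A$ this function is zero, and by Lemma~\ref{lemma:terminal} $\nu$ contains an opposite pair. So $\psi$ is a multiple of a prime $p\mid m$, and the new tuple is reduced. Apply Lemma~\ref{lemma:oddprime} to it. Case (a) fails because $m$ is odd. In case (c) the entry of order $p$ would lie in $\nu$, giving $m=p$ and $\psi=0$. So $p=3$. At an element $x$ of order three we then have $F_\nu(x)=\pm\frac12$, and \eqref{eq:nu} gives $F_{L_2}(x)=2F_\nu(x)=\pm1$. This is impossible, since $|B|<\frac12$.

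So $\psi=0$. Then the entries of $L_2$ add up to zero, which means that $L_2=\emptyset$. By \eqref{eq:nu} and Lemma~\ref{lemma:terminal}, $\nu$ is invariant under doubling. Lemma~\ref{lemma:gauss}, applied on $G[p]$ for each $p\mid m$, gives $m=7^j$. Doubling has two orbits on the units modulo $7^j$, and they are opposite to each other. So $\nu$ consists of $c$ copies of one of them. At an element of order seven $|F_\nu|=7^{j-1}c/2$. Hence $c=j=1$ and $n=4$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:reduced}, noncyclic case}\label{sec:noncyclic}

Now the tuple is reduced and admissible, $n\ge6$, and $G$ contains a subgroup $H\cong\Z_p^2$. Let $L_0$ be the class of entries vanishing on $H$. For each of the $p+1$ lines $\ell\subset H$, let $L_\ell$ be the class with kernel $\ell$. Then $|L_0|+|L_\ell|\le2$.

\begin{lemma}\label{lemma:rank}
We have $L_0=\emptyset$ and $H=G[p]$. If $p=2$, then $n=6$ and the three classes have two entries each.
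\end{lemma}

\begin{proof}
For $p=2$ we have $6\le n\le|L_0|+3(2-|L_0|)$, which determines all the sizes. Let $p$ be odd and $L_0\ne\emptyset$. Then $|L_0|=1$, and the other $n-1$ entries lie in different classes. On $H$, the function $F$ is nonzero exactly at the nonzero points of the remaining $p+2-n$ lines. By Lemma~\ref{lemma:classes},
\[
(n-1)\frac{(p-1)(p-2)}{12p^2}=(p+2-n)\frac{p-1}{4p^2},
\]
which gives $n=4$. So $L_0=\emptyset$ for every choice of $H$. If $G[p]$ had rank three or more, we could choose $H$ inside the kernel of an entry.
\end{proof}

\begin{lemma}\label{lemma:triple}
If $n=6$ and some entry vanishes at each element of $G$, then three entries add up to zero.
\end{lemma}

\begin{proof}
The function $\prod_j(1-e^{2\pi ib_j})$ is zero on $G$. Its mean is the sum of $(-1)^{|I|}$ over the sets $I$ of entries adding up to zero. So one such set has odd size. Since no entry is zero, that size is three.
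\end{proof}

\begin{proposition}\label{prop:oddp}
If $p$ is odd, the tuple is the one over $\Z_5^2$ in Table~\ref{table:exceptions}.
\end{proposition}

\begin{proof}
Let $s$ be the number of classes of size one, which is even. On $H$ we have $\E F^2=s(p-1)/(4p^2)$. By Lemma~\ref{lemma:classes}, the classes of size two contribute
\[
s(p-1)(5-p)/(12p^2)
\]
to it. Call such a class \emph{null} if it contributes zero, that is, if its sum vanishes on $H$. For $p\ge5$ all of them are null, and $s=0$ if $p\ge7$. For $p=3$, a non-null class of size two contributes $2/27$, so there are $s/2$ of them. In this case $s\in\{0,2\}$, since $n\ge6$.

Let $x\notin H$. An entry that vanishes somewhere on $x+H$ vanishes at $px\ne0$, so there are at most two such entries. Call a coset of $\ell$ in $x+H$ \emph{ordinary} if no entry of $L_\ell$ vanishes on it. On an ordinary coset, $F$ is nonzero at no more than two points, so its mean has absolute value at most $1/p$. By independence, this mean is $F_{L_\ell}$ plus a constant depending only on $x+H$ and $\ell$. Therefore
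\begin{equation}\label{eq:ordinary}
F_{L_\ell}\text{ varies by at most $2/p$ over the ordinary cosets of $\ell$ in $x+H$.}
\end{equation}

Suppose that $L_\ell=\{b,b'\}$ is null. Let $\psi=b+b'\ne0$, and take $x$ with $\psi(x)=t\in(0,1)$. On $x+H$, the function $F_{L_\ell}$ equals $t-1$ where $b\in(0,t)$ and $t$ where $b\in(t,1)$. The values of $b$ form a coset of $\frac1p\Z$, and by \eqref{eq:ordinary} they miss one of these two open arcs. So $t$ is within distance $1/p$ of $\Z$, with equality only if $b(px)=b'(px)=0$.

A nonzero character takes a value at distance more than $1/3$ from $\Z$, unless it has order three. Hence $p=3$ and $\psi$ has order three. Moreover $3b$ and $3b'$ vanish outside $\ker\psi$, hence everywhere. Since $G\ne H$, no further entry vanishes at a nonzero point of $3G$. So there is no other null class, and $s=2$.

On a coset $x+H\ne H$, each of the other three classes has a function that takes three values with pairwise differences at least $1/3$. Thus $\Var F\ge3\cdot\frac2{27}=\frac29$. But $F$ vanishes on at least a third of the coset, so $\Var F\le\frac16$. This contradiction shows that there is no null class.

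Consequently $p=5$ and $n=s=6$. If there is an $x\notin H$, take an entry $b$ with $b(5x)\ne0$. Then $B(b)$ varies by $4/5$ on $x+H$, against \eqref{eq:ordinary}. So $G=H$, and the entries span the six lines of $A$.

By Lemma~\ref{lemma:triple}, in some basis the tuple consists of $(10,01,44)$ and $\lambda\cdot(12,34,14)$ with $\lambda\in\Z_5\setminus\{0\}$. Swapping the two coordinates changes $\lambda$ to $-\lambda$. The linear map $10\mapsto12$, $01\mapsto34$, followed by multiplication by $3$, takes $\lambda=1$ to $\lambda=3$. So the four tuples are isomorphic.
\end{proof}

\begin{proposition}\label{prop:p=2}
If $p=2$, the tuple is the one over $\Z_4^2$ in Table~\ref{table:exceptions}.
\end{proposition}

\begin{proof}
Number the lines $\ell=1,2,3$. For $L_\ell=\{b,b'\}$ put $\sigma_\ell=\sin(2\pi b)\sin(2\pi b')$ and
\begin{gather*}
S_\ell=\{x:\sigma_\ell(x)>0\},\qquad W_\ell=\{x:b(2x)=b'(2x)=0\},\\
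T_\ell=\{x\in W_\ell:b(x)\ne b'(x)\}.
\end{gather*}
These sets are unions of cosets of $H$, and $S_\ell$ and $T_\ell$ miss $H$. The mean of $F$ on $x+H$ is $F(2x)/2$, so Lemma~\ref{lemma:classes} gives
\[
\sum_{u\in x+H}F(u)^2=F(2x)^2+\sum_\ell\Big(\sum_{b\in L_\ell}D_2(b(x))\Big)^2.
\]
Let $x\notin H$, and let $N$ be the number of sets $S_\ell$ containing $x$. Suppose that one entry, or two from different classes, vanish at $2x$. Then the equation reads $\frac12=\frac12+N$. In the remaining cases the right side is $N$, while the left side is $1$ if $x$ lies in some $T_\ell$ and $0$ otherwise. Hence
\begin{equation}\label{eq:ST}
S_1\sqcup S_2\sqcup S_3=T_1\sqcup T_2\sqcup T_3.
\end{equation}

If $L_\ell$ has no entry of order two, we have two estimates.
\begin{enumerate}
\item[(i)] $|S_\ell|\ge V/8$, with equality only if $\sigma_\ell$ takes values in $\{0,\pm1\}$.
\item[(ii)] $|S_\ell|\ge|T_\ell|$, with equality only if $T_\ell\ne\emptyset$ and $b,b'$ have order four.
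\end{enumerate}
For (i), orthogonality of characters gives $\E\sigma_\ell\ge0$ and $\E\sigma_\ell^2\ge\frac14$. On the other hand, $\sigma_\ell+\sigma_\ell^2$ is at most $2$ on $S_\ell$ and at most $0$ elsewhere.

For (ii) we may assume $T_\ell\ne\emptyset$, so that $|T_\ell|=|W_\ell|/2$. Translation by an element of $T_\ell$ changes the sign of $\sigma_\ell$. So $S_\ell$ is half of the set $\{\sigma_\ell\ne0\}$, which is a nonempty union of cosets of $W_\ell$. Equality means that the image of $(2b,2b')$ has only one point with both coordinates nonzero. By symmetry this point is $(\frac12,\frac12)$. Adding it to the other points of the image shows that they have order at most two.

\emph{Case 1: no entry has order two.} By \eqref{eq:ST}, equality holds in (ii) for all $\ell$. So all entries have order four, and $b'\ne\pm b$ in each class. We cannot have $A=\Z_4\times\Z_2$, since then no entry would vanish on the line $2G$. So $A=\Z_4^2$, and the entries generate its six cyclic subgroups of order four. By Lemma~\ref{lemma:triple}, in some basis the tuple consists of $(10,01,33)$ and $\pm(12,23,13)$. Swapping the coordinates exchanges the two signs.

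\emph{Case 2: $L_1=\{\eps,\beta\}$ with $\eps$ of order two.} Then $S_1=\emptyset$. Since $\eps$ vanishes on $2G$, we have $W_2=W_3=H$ and $T_2=T_3=\emptyset$. The tuple is reduced, so $G\ne H$ and at most two entries have order two. By (i) and \eqref{eq:ST}, $T_1\ne\emptyset$. Hence neither $L_2$ nor $L_3$ has an entry of order two. Thus $|T_1|=|S_2|+|S_3|\ge V/4$, and $W_1$ has index at most two.

Suppose that the index is two, so that equality holds in (i) for $\ell=2,3$. The group $2G\subseteq\ker\eps$ is cyclic, by Lemma~\ref{lemma:rank} and Proposition~\ref{prop:oddp}. If $2x$ generates it, then $\sigma_2(x)$ and $\sigma_3(x)$ are nonzero, hence $\pm1$. So four entries vanish at $4x$, and $4x=0$. Then $H$ has index two, so $W_1=H$ and $T_1=\emptyset$, a contradiction.

So $W_1=G$, and $\beta$ has order two. Let $K=\ker(\eps+\beta)=G\setminus T_1$, and let $\ell\in\{2,3\}$. On $K\setminus H$ we have $\sigma_\ell<0$, since no third entry vanishes at a nonzero point of $2G$. Hence either $K=H$ or $\sigma_\ell$ has negative mean on $K$. In both cases the sum of $L_\ell$ vanishes on $K$, so it is $0$ or $\eps+\beta$. The sums of $L_2$ and $L_3$ add up to $\eps+\beta$, so one of them is zero. This contradicts reducedness.
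\end{proof}

This completes the proof of Theorem~\ref{thm:reduced}, and with it those of Theorem~\ref{thm:odd} and of the case $d=5$ of Theorem~\ref{thm:main}.

\section{Proof of the main theorem, case $d\ge6$}\label{sec:large}

Now $n\ge7$, the tuple is balanced and has no zero entry, and all nonzero weights are $4$, $5$ or $6$. In particular $G$ is not cyclic. We say that the tuple \emph{splits} if $n=7$ and it contains a Klein triple. The other four entries then form a balanced tuple, so by Lemma~\ref{lemma:balanced} we are in the case $d=6$ of Theorem~\ref{thm:main}. We must show that a tuple that does not split appears in Table~\ref{table:exceptions}.

Each subgroup of $G$, restricted to its support, is again the group of an empty simplex of degree at most three. By \cite{BBBK}, a noncyclic subgroup has support of size at least six. Intersecting with the kernel of an entry, we see that a subgroup $\Z_p^3$ has support of size at least seven.

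\subsection{Reduction to $p$-groups}

\begin{lemma}\label{lemma:cover}
Consider $m$ nonzero characters of a finite abelian group, at most $w\le2$ of which are nonzero at each element. If $m>w$, then $w=2$, $m=3$, and they form a Klein triple.
\end{lemma}

\begin{proof}
Clearly $w\ge1$. The mean number of nonzero values is at least $m/2$ and less than $w$. So $w=2$ and $m=3$. The same estimate shows that one of the characters, say $c_1$, has order two. The complement of $\ker c_1$ is covered by the other two kernels, and each of them covers at most half of it. Equality forces $c_2$ and $c_3$ to have order two and to add up to $c_1$.
\end{proof}

\begin{proposition}
If $V$ is not a prime power, the tuple splits.
\end{proposition}

\begin{proof}
Write $G=G'\times G''$ with nontrivial factors of coprime orders and $|G''|$ odd. Let $Y=\supp G''$. For $u\in G'$ and $v\in G''$ we have $\supp(u+v)=\supp u\cup\supp v$. Fix $u\ne0$, and apply Lemma~\ref{lemma:cover} to $G''$ and the entries of $Y\setminus\supp u$, with $w=6-\wt(u)$. Since $|G''|$ is odd, we get $|Y\cup\supp u|\le6$.

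So each $u\in G'$ is nonzero on at most $6-|Y|\le2$ of the $n-|Y|$ entries outside $Y$. By the same lemma, $|Y|=4$ and these entries form a Klein triple.
\end{proof}

\subsection{Elementary abelian groups}

\begin{proposition}\label{prop:elementary}
If $G\cong\Z_p^r$, the tuple splits or appears in Table~\ref{table:exceptions}. If $p=2$, $n=7$ and some entry is repeated, then $r=2$ and the multiplicities are $3,3,1$.
\end{proposition}

\begin{proof}
Consider the classes for $H=G$, with sizes $m_L$. The weight has mean $\mu=n(p-1)/p<6$ and variance $\frac{p-1}{p^2}\sum m_L^2$. In particular $p\le5$. Let $\tau$ be the proportion of elements of weight five, so that $\E F^2=\tau/4$. Taking the mean of $(\wt-4)(6-\wt)$ gives
\begin{equation}\label{eq:moment}
\tau-\frac{24}V=(\mu-4)(6-\mu)-\frac{p-1}{p^2}\sum m_L^2.
\end{equation}

\emph{Case $p=5$.} Here $n=7$ and $\tau\le6-\mu=\frac25$, so $\E F^2\le\frac1{10}$. The kernels of the entries cover $G$, so there are at least six classes. At least five of them have size one, and $\E F^2\ge\frac15$ by Lemma~\ref{lemma:classes}. This is impossible.

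\emph{Case $p=3$.} Here $n\in\{7,8\}$. The entries of a class $L$ are $\pm a$ for some $a$. Let $c_L$ be the absolute value of the signed multiplicity of $a$, so that $c_L\equiv m_L\pmod2$. Then $\E F^2=\sum c_L^2/54$, and \eqref{eq:moment} becomes
\[
\sum(3m_L^2+c_L^2)=12+324/V.
\]
The left side is at least $4n\ge28$, so $V=9$. There are four classes, with $n-6\le m_L\le n-4$. The solutions for $(m_L)$ are $(2,2,2,2)$, $(2,2,2,1)$ and $(3,2,1,1)$. The corresponding $(c_L)$ are $(0,0,0,0)$, $(2,2,0,1)$ and $(1,0,1,1)$. Since the entries add up to zero, each solution gives one tuple up to a change of basis. These are the three tuples over $\Z_3^2$ in the table.

\emph{Case $p=2$.} Now $\tau=0$, and \eqref{eq:moment} gives $24/V\ge(n^2-19n+96)/4\ge\frac32$. So $r\le4$. Let $\Omega$ be the set of elements of weight six. By Fourier inversion, $\Omega$ determines $n$ and the multiplicity $m(a)$ of each nonzero $a\in A$:
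\[
2^{r-1}n=4(2^r-1)+2|\Omega|,\qquad 2^{r-1}m(a)=4+2|\Omega|-4|\Omega\cap\ker a|.
\]
\begin{itemize}
\item For $r=2$ we have $|\Omega|\in\{1,2,3\}$. The first value gives multiplicities $3,3,1$, and this tuple splits. The other two give $n=8,9$.
\item For $r=3$, $|\Omega|$ is even. If $\Omega=\emptyset$, the entries are the seven nonzero elements and the tuple splits. Up to isomorphism there is one set $\Omega$ of size two, there are two of size four, and there is one of size six. They give $n=8,9,9,10$.
\item For $r=4$ we get $|\Omega|\equiv2\pmod4$, and every hyperplane meets $\Omega$ in an even number of points. So both $\Omega$ and its complement in $G\setminus\{0\}$ add up to zero, which excludes the sizes $2$ and $14$. If $|\Omega|=6$, its elements satisfy a second linear relation, so they are the nonzero points of two complementary planes. If $|\Omega|=10$, the complement consists of a basis and its sum. These give $n=9,10$.
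\end{itemize}
For the eight cases with $n\ge8$, the formula for $m(a)$ gives the tuples over $\Z_2^r$ in the table.
\end{proof}

\subsection{The remaining $p$-groups}

From now on $G$ is a $p$-group with $pG\ne0$, and $H=G[p]$. The set $Y=\supp(pG)$ consists of the entries of order at least $p^2$, and $|Y|\ge4$.

\begin{lemma}
We have $p=2$.
\end{lemma}

\begin{proof}
Let $p$ be odd. An entry of order $m$ contributes $1-1/m$ to the mean weight, which is less than six. This forces $p=3$ and $n=7$, with two or three entries of order three. By Proposition~\ref{prop:elementary} and the remarks opening this section, $H$ has rank two. So $G$ has four maximal subgroups $M$, and each set $M\setminus3G$ has $2V/9$ elements.

Those sets $M\setminus 3G$ for which $M$ is not the kernel of an entry must be covered by the kernels of the entries in $Y$. Each of the latter has at most $V/9$ elements, at least a third of which lie in any given maximal subgroup. So it covers at most $2V/27$ of the required elements. Since $5\cdot\frac2{27}<\frac49$, there are three entries of order three, with different kernels.

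Let $M$ be the fourth maximal subgroup. The four entries of $Y$ are injective on $3G$, since weights are at least four. So their kernels lie in $H$. They cover $M\setminus3G$, hence $M=H$. Their kernels are therefore the three lines of $H$ other than $3G$, and one of these four entries is a class by itself. Outside $H$ all weights are six, so $F$ vanishes there. This contradicts Lemma~\ref{lemma:classes}.
\end{proof}

So $p=2$. Let $z=2x\ne0$. On $x+H$, all entries of $\supp z$ are nonzero, and each entry of $\supp H\setminus\supp z$ is nonzero on exactly half of the points. Hence
\begin{equation}\label{eq:half}
|\supp H\setminus\supp z|\le2(6-\wt(z)),
\end{equation}
with equality only if all points of $x+H$ have weight six.

\begin{lemma}\label{lemma:pair}
Suppose that $|\supp H|\ge7$, and that $z=2x$ has order two and weight four. Then the sum of some two entries of $\supp z$ vanishes on $x+H$. In particular these two entries agree on $H$.
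\end{lemma}

\begin{proof}
On $x+H$ the four entries take the values $\pm\frac14$. Their sign vectors form a coset of a subgroup of $\{\pm1\}^4$. This coset is closed under negation, and it misses $(1,1,1,1)$ because $|F|\le\frac12$. So the product of some two of the signs, or of all four, is constantly $-1$. In the second case the four entries add up to $\frac12$, so exactly one other entry is nonzero at each point of $x+H$. This gives $|\supp H|\le6$, so the first case holds.
\end{proof}

\begin{lemma}\label{lemma:four}
We have $|Y|=4$.
\end{lemma}

\begin{proof}
\emph{Suppose first that $|\supp H|\ge7$.} By \eqref{eq:half}, no $z=2x$ has weight six. Suppose that one has weight five. Then $\supp H$ consists of $\supp z$ and two more entries, exactly one of which is nonzero at each point of $x+H$. So these two agree on $H$, and $F$ vanishes on $x+H$. By Proposition~\ref{prop:elementary}, the nontrivial classes have sizes $3,3,1$. The class of size one lies in $\supp z$, so its function is not constant on $x+H$. This contradicts Lemma~\ref{lemma:classes}.

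So all nonzero elements of $2G$ have weight four, and it suffices to show that $2G$ is cyclic. If not, it contains a subgroup $U\cong\Z_2^2$. Its support consists of three pairs of entries, according to their restriction to $U$. Applying Lemma~\ref{lemma:pair} to the three nonzero elements of $U$, we find that in at least two of these pairs the entries agree on $H$. Take $w\in H\setminus U$. After adding an element of $U$, it vanishes on these two pairs. Adding to it the element of $U$ supported on them gives weight at least eight, a contradiction.

\emph{Suppose now that $|\supp H|=6$.} Then $H\cong\Z_2^2$ has three nontrivial classes $L_1,L_2,L_3$, each of size two. Define $W_\ell$ and $T_\ell$ as in Proposition~\ref{prop:p=2}, and denote images in $\bar G=G/H\cong2G$ with a bar. The group $\bar W_\ell\cong2W_\ell$ is cyclic, since $2W_\ell$ meets $H$ inside the line $\ell$. For the same reason the three groups $\bar W_\ell$ meet pairwise trivially. Each $\bar T_\ell$ is empty or is the set of generators of $\bar W_\ell$.

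Let $\eta$ be any entry vanishing on $H$, and let $\eta(x)\ne0$. At each point of $x+H$, one of the six entries of $\supp H$ vanishes. Only the two that vanish on the element of order two in $\langle2x\rangle$ can do so, each at two points. Hence
\begin{equation}\label{eq:eta}
\eta(x)\ne0\quad\Longrightarrow\quad x\in T_1\cup T_2\cup T_3\ \text{ and }\ \wt(x)=6.
\end{equation}
If $\bar G$ is cyclic, its generators lie in, say, $\bar T_1$. Then $W_1=G$ and $T_2=T_3=\emptyset$. So the entries of $L_1$, and by \eqref{eq:eta} all entries vanishing on $H$, have order two. Thus $|Y|=4$.

If $\bar G$ is not cyclic, then $\eta$ is nonzero on two whole cosets of $2\bar G$. Each $\bar T_\ell$ lies in a single coset. So we may assume that one of the two cosets equals $\bar T_1$ and that the other meets $\bar T_2$. Then $\bar W_1\supseteq2\bar G$, so $\bar W_2$ has order two. Hence $\eta$ is nonzero on $G[4]\cong\Z_4^2$.

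Restrict to $G[4]$. By \eqref{eq:eta}, $F$ vanishes on three of the four cosets of $H$, so $\E F^2\le\frac1{16}$. Also two of the sets $T_\ell$ meet $G[4]$. The four entries of these two classes have order four, and each differs from all other entries and their negatives. Since $F=-\frac14\sum\sin(2\pi b_i)$ on $G[4]$, orthogonality gives $\E F^2\ge\frac18$. This is a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $C$ be the list of entries outside $Y$. They have order two, and there are at least three of them. By Lemma~\ref{lemma:four}, $2G$ is cyclic and every $x\notin H$ is nonzero on all of $Y$. So at most two entries of $C$ are nonzero at such an $x$. If $|2G|\ge4$, every coset of $2G$ contains an element outside $H$, and the tuple splits by Lemma~\ref{lemma:cover}.

So let $|2G|=2$, and let $\eta\in A$ be the character with kernel $H$. Each entry of $C$ is nonzero on at least half of the coset $G\setminus H$, so $|C|\le4$.
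\begin{itemize}
\item If $|C|=3$, the values of $C$ on this coset form an affine space over $\Z_2$ that misses $(\frac12,\frac12,\frac12)$. So either the three entries add up to zero, or two of them add up to $\eta$.
\item If $|C|=4$, exactly two entries are nonzero at each point of the coset. By linear independence of characters, $C$ consists of two pairs with sum $\eta$.
\end{itemize}
Assume that the tuple does not split. Then $C$ is $(e,e+\eta,f)$ or $(e,e+\eta,f,f+\eta)$, with $e$ and $f$ nontrivial on $H$. So $H$ has full support, and Lemma~\ref{lemma:pair} gives $Y=(a,-a,b,b')$.

If $n=7$, then $H$ has rank two by Proposition~\ref{prop:elementary}. Hence $A=\Z_4\times\Z_2$ and $\eta=2a$, and we may take $f=e$. Then $b+b'=e+2a$. After replacing $a$ by $-a$ if necessary, $\{b,b'\}=\{a,a+e\}$. This is the $6$-simplex over $\Z_4\times\Z_2$ in Table~\ref{table:exceptions}.

If $n=8$, then $b'=-b$, and $(a,b,e,f)$ embeds $H$ as a binary code of length four whose nonzero weights are two or three. The only such code of rank three with no word of weight one is the even-weight code, which has a word of weight four. So again $A=\Z_4\times\Z_2$, and we may take $f=e$. Finally $b\ne\pm a$, since otherwise $H$ has an element of weight eight. So $b=\pm a+e$, and we obtain the $7$-simplex over $\Z_4\times\Z_2$ in Table~\ref{table:exceptions}.
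\end{proof}

\end{document}
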